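# Absence of a localization threshold for a Bose–Einstein condensate in a quasi-1D bichromatic optical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a Gaussian Bose–Einstein condensate released in a one-dimensional bichromatic optical lattice. Simulations of the 1D Gross–Pitaevskii equation (1D GPE) indicate that its root-mean-square size saturates at weak interaction and that localization is lost above a threshold. We prove that on the infinite line this size is unbounded for every interaction strength, every lattice depth and every wavelength ratio: $\limsup_{t\to\infty}t^{-\alpha}\langle z^2\rangle_t=\infty$ for all $\alpha<1/2$. The same holds for the nonpolynomial Schrödinger equation (NPSE). We first derive propagation estimates for fast waves. Then we show that the lattice gives the tail of the Gaussian a fast component which the interaction cannot cancel.

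## 1. Introduction

Disorder can stop the spreading of a quantum wave packet [1]. Roati *et al.* [2] observed this effect with a non-interacting condensate in a bichromatic lattice. Salasnich and Adhikari [3] examined the role of interactions by evolving a Gaussian numerically under the 1D GPE, in the box $|z|<100$. They found a localized cloud at small interaction strength $g$ and suppression of localization for $g\gtrsim5$. A similar threshold appears in later ground-state computations [4]. In discrete models, simulations show subdiffusion, with a second moment growing like $t^{1/3}$ at late times [5].

Rigorous results on the nonlinear quasi-periodic problem concern mainly discrete models at weak coupling, and they establish localization. There are special solutions that stay localized forever [6], while general localized data stay so for long finite times [7, 8]. In the continuum, spreading has been proved in two settings. The *linear* equation with Diophantine frequencies has absolutely continuous spectrum at high energy [9], and transport is ballistic for small potentials [10]. Small solutions in a *periodic* potential scatter if the nonlinearity has degree at least seven [11]. We know of no infinite-time lower bound on the size of a prescribed packet for the cubic equation in a bichromatic lattice.

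Here we prove such a bound for the equation and the initial state of Ref. [3], with no smallness or arithmetic assumption. The delocalization seen there for $g\gtrsim5$ becomes, in the sense of the second moment, a theorem for every $g$, with a power-law rate.

Several ingredients have well-known origins. Lower bounds on transport were derived from transfer-matrix bounds in Ref. [12]. The weighted resolvent estimate is that of Combes and Thomas [13]. Super-exponentially small gaps are familiar from the Mathieu equation [14]. The absence of radiation was used to gain regularity in Ref. [15], and exponentially weighted estimates were used to exclude rapidly decaying solutions in Ref. [16]. All the estimates we need are proved below.

## 2. The 1D equations and the spreading theorem

We consider, for $z\in\mathbb R$,

$$
i\partial_t\phi=\big[H+f(|\phi|^2)\big]\phi,\qquad H=-\tfrac12\partial_z^2+V(z),\tag{1}
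$$

where

$$
f(\rho)=g\rho\quad(g\in\mathbb R)\qquad\text{or}\qquad f(\rho)=\frac{1+3g\rho/2}{\sqrt{1+g\rho}}-1\quad(g\ge0).
$$

The first choice is the 1D GPE. The second is the NPSE [3, 17], with a constant removed. The bichromatic potential is

$$
V(z)=\sum_{j=1}^2\frac{4\pi^2s_j}{\lambda_j^2}\cos^2\frac{2\pi z}{\lambda_j}.\tag{2}
$$

More generally, we allow any real, non-constant, finite sum $V=\sum_\xi c_\xi e^{i\xi z}$, and we denote its largest frequency by $K>0$. The initial state is

$$
\phi_0(z)=\pi^{-1/4}\eta^{-1/2}e^{-z^2/(2\eta^2)} .
$$

**Theorem.** *For every such $V$ and $f$, every $\eta>0$ and every $\alpha<1/2$,*

$$
\limsup_{t\to\infty}\;t^{-\alpha}\langle z^2\rangle_t=\infty,\qquad \langle z^2\rangle_t=\int z^2|\phi(z,t)|^2dz .
$$

For the potential (2) the solution is even, so $\langle z^2\rangle_t^{1/2}$ is the root-mean-square (rms) size studied in Ref. [3].

We use the following standard facts [18]. Equation (1) has a unique global $H^1$ solution. Conservation of norm and energy gives $\sup_t\|\phi(t)\|_{H^1}<\infty$, and $\langle z^2\rangle_t$ is locally bounded. Since $\phi_0$ is real, uniqueness gives $\phi(-t)=\overline{\phi(t)}$. In both cases $|f(|\phi|^2)\phi|\le C|\phi|^3$. Rescaling $z$ and $t$, we take $\eta=1$.

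The proof compares three amplitudes at a large momentum $k$. Put

$$
\ell=\ell(k)=\frac2K\,k\log k .
$$

- The lattice gives the Gaussian, near $z=x$, a component of momentum above $k$ and amplitude about $e^{-x^2/2-\ell}$.
- The interaction changes this component by at most about $e^{-3x^2/2}$.
- Fast waves travel a distance of about $e^{2\ell}$ without reflection, so a bound $\langle z^2\rangle_t\le Ct^\alpha$ limits their amplitude to about $e^{-(2-\alpha)\ell}$.

For $x^2$ slightly larger than $\ell$, these statements are incompatible if $\alpha<1/2$. The rest of the paper makes them precise.

**Conventions.** Fix $0<\alpha<1/2$, and $0<\varepsilon<1/10$ with

$$
(2-\varepsilon)(1-\alpha/2-\varepsilon)>3/2+13\varepsilon.\tag{3}
$$

We let $k\to\infty$. Constants, including those implicit in $\lesssim$, do not depend on $k$. Set

$$
Z=e^{(2-\varepsilon)\ell},\quad T=\frac Z{10k},\quad d=\frac k{\log^2k},\quad h=k^{0.4},\quad w=k^{1.4},\quad \Lambda=k^{1.7}.
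$$

A quantity is *negligible* if it is $O(\exp(-k^{1+c}))$ for some $c>0$. It remains so after multiplication by $e^{C\ell}$, in particular by any power of $Z$.

We separate fast from slow waves with the entire function

$$
F_a(\omega)=\frac1{\sqrt\pi\,w}\int_{a^2/2}^\infty e^{-(\omega-E)^2/w^2}dE .
$$

It satisfies

$$
|F_a(\omega)|\le e^{[(\operatorname{Im}\omega)^2-(a^2/2-\operatorname{Re}\omega)_+^2]/w^2},\qquad
|1-F_a(\omega)|\le e^{[(\operatorname{Im}\omega)^2-(\operatorname{Re}\omega-a^2/2)_+^2]/w^2}.\tag{4}
$$

Note that $(\Lambda/w)^2=k^{0.6}$ and that $e^{-(kd/w)^2}$ is negligible. We write $\tilde u(\omega,z)=\int e^{i\omega t}u\,dt$, and $F(i\partial_t)$ denotes multiplication of $\tilde u$ by $F(\omega)$.

## 3. Derivation of the propagation estimates

We begin with the absence of reflection at high energy.

**Lemma 1.** *Let $\operatorname{Re}\omega\ge k^2/2$, $|\operatorname{Im}\omega|\le\Lambda$, $\kappa=\sqrt{2\omega}$ and $\kappa_1=\operatorname{Re}\kappa$. Put $|y|_\kappa=|y'|+\kappa_1|y|$. Every solution of $Hy=\omega y$ satisfies*

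$$
|y|_\kappa(z)\le C\exp\Big[\Big(\frac{|\operatorname{Im}\omega|}{\kappa_1-1}+e^{-(2-\varepsilon)\ell(\kappa_1)}\Big)|z-z'|\Big]\,|y|_\kappa(z').
$$

*Proof.* Put $\delta=\varepsilon/8$ and define $Y$ by $e^{KY}=\kappa_1^{2-\delta}$. The series $r=\sum r_\xi e^{i\xi z}$ with $\|r\|_Y=\sum|r_\xi|e^{Y|\xi|}<\infty$ form a Banach algebra, and $\|V\|_Y\lesssim\kappa_1^{2-\delta}$.

Let $\Pi$ retain the frequencies $|\xi|\le(2-\delta)\kappa_1$. Then $(\partial_z\pm2i\kappa)^{-1}\Pi$ has norm at most $1/(\delta\kappa_1)$. Hence

$$
r_\pm=(\partial_z\pm2i\kappa)^{-1}\Pi\,(2V-r_\pm^2)
$$

can be solved by contraction in a ball of radius $C\kappa_1^{1-\delta}$. The same equation in the norm $\|\cdot\|_0$ gives $\sup|r_\pm|\lesssim1/\kappa_1$. The remainder $\varrho_\pm=(1-\Pi)(2V-r_\pm^2)$ obeys

$$
\sup|\varrho_\pm|\lesssim\kappa_1^2e^{-(2-\delta)\kappa_1Y}=o\big(e^{-(2-\varepsilon)\ell(\kappa_1)}\big).
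$$

Set $q_\pm=\pm i\kappa+r_\pm$ and $\psi_\pm=\exp\int_0^zq_\pm$. Then $q_\pm'+q_\pm^2+2\omega-2V=-\varrho_\pm$. The imaginary part of this equation gives

$$
\partial_z\log\big(|\psi_\pm|^2|\operatorname{Im}q_\pm|\big)=-\frac{2\operatorname{Im}\omega+\operatorname{Im}\varrho_\pm}{\operatorname{Im}q_\pm},\qquad |\operatorname{Im}q_\pm|=\kappa_1+O(1/\kappa_1).
$$

So $|\psi_\pm|$ grows or decays at a rate at most $(|\operatorname{Im}\omega|+\sup|\varrho_\pm|)/(\kappa_1-1)$. These functions solve the eigenvalue equation up to the errors $\varrho_\pm\psi_\pm/2$, and $|q_+-q_-|$ is comparable to $\kappa_1$. Variation of constants and Gronwall's inequality therefore add at most $C\sup|\varrho_\pm|$ to the rate. ∎

The second estimate bounds the speed of slow waves. Write $p=-i\partial_z$ and

$$
H_\lambda=e^{\lambda z}He^{-\lambda z}=\tfrac12(p+i\lambda)^2+V .
$$

**Lemma 2.** *If $v\ge k$, $\operatorname{Re}\omega\le v^2/2$, $0<\lambda\le k^{0.7}$ and $|\operatorname{Im}\omega|\ge\lambda(v+d)$, then*

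$$
\|e^{\lambda z}(\omega-H)^{-1}e^{-\lambda z}\|_{L^2\to H^1}\lesssim1+v/\lambda .
$$

*Proof.* Let $\|\psi\|=1$ and consider $\langle\psi,(\omega-H_\lambda)\psi\rangle$. If $\|\psi'\|\le v+d/2$, its imaginary part has modulus at least $\lambda d/2$. Otherwise its real part has modulus at least $\frac12(\|\psi'\|^2-v^2-\lambda^2)-\|V\|_\infty\ge d\|\psi'\|/8$. The same bounds hold for bounded truncations of the weight $\lambda z$, and the claim follows by removing the truncation. ∎

We now estimate solutions of the forced linear equation in the cones

$$
\Omega(v,x)=\{|t|<2T,\ z>x+v|t|\},\qquad k\le v\le2k,\quad\sqrt k\le x\le k,
$$

using the norm

$$
[u]_{v,x}=\sup_{R\ge1}R^{-1/2}\Big(\iint_{\Omega(v,x)\cap\{z<R\}}\big(|u|^2+|\partial_zu|^2\big)\,dz\,dt\Big)^{1/2}.
$$

**Lemma 3.** *Let $u$ vanish for $|t|>2T$ and solve $(i\partial_t-H)u=S$, with $\|u\|_{L^2_tH^1_z}+\|S\|_{L^2}\le Z$. Put $v_j=v+jd$, $F=F_{v_2}$ and $Q=\|z^{1/2+\varepsilon}S\|_{L^2(\Omega(v,x))}$. Then, up to negligible terms:*

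*(a) $[F(i\partial_t)u]_{v_4,x+h}\lesssim Q+kZ^{-3/2}\|zu\|_{L^2}$.*

*(b) If $u$ vanishes for $t<0$, or for $t>0$, then $[(1-F)(i\partial_t)u]_{v_4,x+h}\lesssim Q$.*

*Proof.* Write $S=S_c+S_++S_-$. Here $S_c$ is the part of $S$ inside $\Omega(v,x)$, and $S_\pm$ are the remaining parts for $\pm t>0$. The functions $S_\pm$ vanish for $z\ge Z/2$.

(a) By (4), the frequencies $\omega<v_1^2/2$ give a negligible contribution. For the others, let $y_\pm$ solve $(\omega-H)y_\pm=\tilde S_\pm$ and vanish for $z\ge Z/2$. These functions are entire in $\omega$. The function $y=\tilde u-y_+-y_-$ solves $(\omega-H)y=\tilde S_c$ and equals $\tilde u$ for $z\ge Z/2$.

*Source inside the cone.* For real $\omega\ge v_1^2/2$ put $Z_\kappa=Z\kappa/k$. Test the equation against $\chi^2\bar y$, where $\chi$ rises from $0$ to $1$ on $[Z_\kappa/2,Z_\kappa]$. This gives

$$
\big\||y|_\kappa\big\|_{L^2(Z_\kappa,\infty)}\lesssim\kappa\|\tilde u\|_{L^2(Z_\kappa/2,\infty)}+\|\tilde S_c\|\lesssim\frac kZ\|z\tilde u\|+\|\tilde S_c\|=:M .
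$$

Thus $|y|_\kappa\lesssim Z^{-1/2}M$ at some point of $[Z_\kappa,2Z_\kappa]$. By Lemma 1 the transfer matrices on $[0,2Z_\kappa]$ are uniformly bounded, because $Z_\kappa e^{-(2-\varepsilon)\ell(\kappa)}\le1$. Integrating from that point to the left,

$$
\sup_{0<z<Z_\kappa}|y|_\kappa\lesssim Z^{-1/2}M+\|\tilde S_c\|_{L^1}.
$$

The last two displays imply, for every $R\ge1$,

$$
R^{-1/2}\|y\|_{H^1(0,R)}\lesssim kZ^{-3/2}\|z\tilde u\|+\|z^{1/2+\varepsilon}\tilde S_c\| .
$$

Plancherel's theorem gives the required bound for the contribution of $y$.

*Source outside the cone.* Let $\operatorname{Re}\omega\ge v_1^2/2$ and $\operatorname{Im}\omega=\lambda v\in[0,\Lambda]$. Since $\kappa_1-1\ge v$, Lemma 1 gives

$$
|y_+|_\kappa(z)\lesssim\int_z^{Z/2}e^{\lambda(z'-z)}|\tilde S_+(\omega,z')|\,dz'\qquad(0\le z\le Z/2).
$$

On the support of $S_+$ we have $e^{\lambda(z'-vt)}\le e^{\lambda x}$. The right side is therefore at most $Z^2e^{\lambda(x-z)}$, both pointwise and in $L^2$ of $\operatorname{Re}\omega$.

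In the integral $\int_{v_1^2/2}^\infty Fy_+e^{-i\omega t}d\omega$, move the contour up to $\operatorname{Im}\omega=\Lambda$. In $\Omega(v_4,x+h)$ we have $|e^{-i\omega t}|e^{\lambda(x-z)}\le e^{-\lambda h}$. On the horizontal half-line $\lambda h\ge k^{1.1}/2$, so this part is negligible by Plancherel's theorem. On the vertical segment $F$ itself is negligible. For $y_-$ we move the contour down instead.

(b) By the symmetry $u(t)\mapsto\overline{u(-t)}$ we may assume that $u=0$ for $t<0$. Then $u=u_c+u_+$, where $u_c$ and $u_+$ are the retarded solutions with sources $S_c$ and $S_+$. Their transforms are $(\omega-H)^{-1}\tilde S_c$ and $(\omega-H)^{-1}\tilde S_+$. The multiplier $m=1-F$ may be applied on any line $0<\operatorname{Im}\omega\le\Lambda$, with the same result.

*Source inside the cone.* Fix $R\ge1$ and use the line $\operatorname{Im}\omega=k/R$. Testing the equation against $\overline{\tilde u_c}$ and using (4) gives

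$$
\|m\tilde u_c\|_{H^1}\lesssim k\|\tilde u_c\|+\|\tilde S_c\|.
$$

In the cone, $z<R$ implies $|t|<R/k$. Moreover $\sup_t\|u_c(t)\|\le\|S_c\|_{L^1_tL^2_z}\lesssim k^{-1/2}Q$, because $z\ge1+kt$ on the support of $S_c$. Hence

$$
\|m(i\partial_t)u_c\|_{L^2(|t|<R/k;\,H^1)}\lesssim k\|e^{-kt/R}u_c\|_{L^2}+\|S_c\|_{L^2}\lesssim R^{1/2}Q .
$$

*Source outside the cone.* For $u_+$ use the contour that follows $\operatorname{Im}\omega=\Lambda$ up to $\operatorname{Re}\omega=v_3^2/2$, descends vertically, and continues along $\operatorname{Im}\omega=1/T$.

On the first two pieces apply Lemma 2 with speed $v_3$ and $\lambda=\operatorname{Im}\omega/v_4$. We have $z-v_4t\le x$ on the support of $S_+$, and $z-v_4t\ge x+h$ in $\Omega(v_4,x+h)$. This gives a factor $e^{-\lambda h}$, times at most $Z^Ce^{k^{0.6}}$. The first piece is therefore negligible. On the second piece $m$ is negligible.

On the third piece $|e^{-i\omega t}|\le e^2$, and the resolvent has norm $\lesssim T(1+|\omega|)^{1/2}$ from $L^2$ to $H^1$. Its product with $m$ is negligible by (4). ∎

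## 4. High-energy tail of the Gaussian

The Fourier transform of $\phi_0$ decays like $e^{-p^2/2}$. Its tail with respect to $H$ is much larger, because the lattice reaches momentum $k$ in $k/K$ steps. We need a lower bound that is local in space and rules out cancellations between the harmonics of $V$.

**Lemma 4.** *If $k\le a\le2k$ and $\ell(a)\le x^2\le2\ell(a)$, then for large $k$*

$$
\|F_a(H)\phi_0\|_{L^2(x,2x)}\ge\exp\big[-x^2/2-(1+5\varepsilon)\ell(a)\big].
$$

*Proof.* Put

$$
\lambda=(1+\varepsilon)x,\quad\sigma=\varepsilon^2,\quad L=\log^2k,\quad n=\lceil(1+\varepsilon)a/K\rceil,\quad p_*=nK+L,\quad a_1=(1+\varepsilon/3)a,
$$

and define

$$
P(\omega)=\prod_{j=1}^n\Big(\omega-\tfrac12\min\{jK,a_1\}^2\Big),\qquad G(z)=\phi_0(z-\lambda),
$$

$$
N(z)=e^{-(z-\lambda)^2/(2\sigma^2)+ip_*(z-\lambda)},\qquad W(z)=e^{\lambda z-\lambda^2/2}N(z).
$$

Since $e^{\lambda z}\phi_0=e^{\lambda^2/2}G$, we have $\langle W,P(H)\phi_0\rangle=\langle N,P(H_\lambda)G\rangle$. By Lemma 2, the same holds for the resolvents used below. Choose $\gamma\in(0,K]$ so that every frequency of $V$ other than $K$ is at most $K-\gamma$.

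*Step 1: the full matrix element.* Expand the product $P(H_\lambda)$. The term that takes $c_Ke^{iKz}$ from every factor contributes a Gaussian integral of modulus

$$
C|c_K|^ne^{-c_0L^2},\qquad c_0=\frac{\sigma^2}{2(1+\sigma^2)} .
$$

There are at most $(Cn)^r$ terms in which $r\ge1$ factors contribute something else. Each of them shifts the momentum by an amount between $nK-2Kr$ and $nK-\gamma r$. In Fourier space, each such factor is bounded by $C(k^2+p^2)$, where $p$ is the final momentum. Each term is therefore at most

$$
|c_K|^n(Ck^2)^re^{-c_0(L+\gamma r)^2}.
$$

Relative to the first term, their sum is at most $\sum_{r\ge1}(Ck^3e^{-2c_0\gamma L})^r=o(1)$. Thus

$$
|\langle W,P(H)\phi_0\rangle|\ge|c_K|^ne^{-o(k)}.\tag{5}
$$

*Step 2: the slow part is smaller.* Let $\Gamma$ be the boundary of the half-strip $\operatorname{Re}\omega\ge-k^2$, $|\operatorname{Im}\omega|\le\Lambda$. Then

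$$
\langle W,P(H)(1-F_a(H))\phi_0\rangle=\frac1{2\pi i}\int_\Gamma P(\omega)(1-F_a(\omega))\langle W,(\omega-H)^{-1}\phi_0\rangle\,d\omega .
$$

The part with $\operatorname{Re}\omega>a_1^2/2$ is negligible by (4), since $\|W\|\le e^{C\ell}$ and $|P(\omega)|\le(C|\omega|)^n$.

On the rest of $\Gamma$, put $D(p)=\omega-\frac12(p+i\lambda)^2$. There $|\omega-p^2/2|\ge\max\{\Lambda,\,p^2/2-Ck^2\}$, while $\lambda=O(\sqrt\ell)$. Hence, uniformly in $p$ and $|\xi|\le K$,

$$
|\omega-\tfrac12(p-\xi)^2|=(1+o(1))|D(p)| .
$$

For a small fixed $\delta>0$ define

$$
\Phi(p)=\frac1K\int_0^p\log\frac{|\omega-s^2/2|}{e^\delta|c_K|}\,ds\qquad(0\le p\le p_*),
$$

and extend $\Phi$ by constants on both sides. It is nondecreasing, with Lipschitz constant $O(\log k)$. For $|\xi|\le K$,

$$
e^{\Phi(p)-\Phi(p-\xi)}\le\Big(\frac{(1+o(1))|D(p)|}{e^\delta|c_K|}\Big)^{\xi_+/K}.
$$

On $L^2(e^{2\Phi}dp)$ the operator $D^{-1}V$ therefore has norm at most $(1+o(1))e^{-\delta}+C\Lambda^{-\gamma/K}$, which stays below $1$. The Fourier transforms of $G$ and $N$ are Gaussians centered at $0$ and $p_*$. Summing the Neumann series gives

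$$
|\langle N,(\omega-H_\lambda)^{-1}G\rangle|\le e^{-\Phi(p_*)+O(L)}\le\frac{|c_K|^ne^{\delta n+o(k)}}{\prod_{j=1}^n|\omega-(jK)^2/2|}.
$$

In the last step we replaced the integral by a Riemann sum, with error $O(k^2/\Lambda)$.

Now compare the last product with $P(\omega)$. Since $\operatorname{Re}\omega\le a_1^2/2$, no factor of $P$ exceeds in modulus the corresponding factor of the product. For the indices with $jK\ge(1+2\varepsilon/3)a$, the ratio of the two is bounded away from $1$, and the number of these indices is proportional to $k$. The total ratio is thus at most $e^{-c_1k}$, with $c_1>0$ independent of $\delta$.

Choose $\delta$ with $\delta n\le c_1k/2$. Since $|1-F_a|\le e^{k^{0.6}}$, the slow part is at most $|c_K|^ne^{-c_1k/3}$. Together with (5), this gives

$$
|\langle P(H)W,F_a(H)\phi_0\rangle|\ge e^{-Ck}.\tag{6}
$$

*Step 3: localization of the test function.* Apply Cauchy's estimate $n$ times, losing a radius $1/n$ each time. For real $z$ this gives

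$$
|P(H)W(z)|\le(Ck^2)^n\sup_{|\zeta-z|\le1}|W(\zeta)|\le e^{(1+\varepsilon)\ell(a)+O(k)}\sup_{s\in[z-1,z+1]}|W(s)| .
$$

On the real line,

$$
|W(s)|=\exp\Big[\frac{\lambda^2(1+\sigma^2)}2-\frac{(s-\lambda(1+\sigma^2))^2}{2\sigma^2}\Big],\qquad\frac{\lambda^2(1+\sigma^2)}2\le\frac{x^2}2+3\varepsilon\ell(a).
$$

It follows that $\|P(H)W\|\le\exp[x^2/2+(1+4\varepsilon)\ell(a)+O(k)]$.

The center of $W$ lies in $(x,2x)$, at distance at least $\varepsilon x$ from its ends. Outside this interval we gain a factor $e^{-49x^2}$, so the norm of $P(H)W$ there is at most $e^{-\ell}$. That region contributes only a vanishing fraction of (6). The Cauchy–Schwarz inequality on $(x,2x)$ proves the lemma. ∎

## 5. Spreading of the interacting condensate

We now prove the theorem. Suppose, for a contradiction, that

$$
\langle z^2\rangle_t\le C(1+|t|)^\alpha\tag{7}
$$

for $t\ge0$. By time reversal, (7) then holds for all $t$.

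Let $\theta(t)$ be a smooth cutoff with $0\le\theta\le1$, equal to $1$ for $|t|\le T$ and supported in $|t|<2T$, with $|\theta'|\lesssim1/T$. The function $u=\theta\phi$ satisfies

$$
(i\partial_t-H)u=S:=\theta f(|\phi|^2)\phi+i\theta'\phi .
$$

Put

$$
\tau=Z^{\alpha/2-1+\varepsilon},\qquad B(v,x)=[u]_{v,x},\qquad\nu(v,x)=\big\|z^{1/2+\varepsilon}\theta|\phi|^3\big\|_{L^2(\Omega(v,x+1))}.
$$

The $H^1$ bound gives $B\lesssim1$. From (7), and since $z\ge kT$ in the cone wherever $\theta'\ne0$,

$$
kZ^{-3/2}\|zu\|_{L^2}+\|z^{1/2+\varepsilon}\theta'\phi\|_{L^2(\Omega(v,x))}\lesssim k\tau.\tag{8}
$$

**Step 1: a recursion.** Apply Lemma 3(a) to $u$, and Lemma 3(b) to the two functions $1_{\pm t>0}\,\theta(\phi-e^{-|t|}\phi_0)$. These vanish at $t=0$, and their sources differ from $1_{\pm t>0}S$ by $O(e^{-|t|}(1+z^2)\phi_0)$. This difference, and the remaining term $\theta e^{-|t|}\phi_0$, contribute $O(k^3e^{-x^2/2})$. Therefore

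$$
B(v+4d,x+h+1)\lesssim\nu(v,x)+k^3\big(e^{-x^2/2}+\tau\big).\tag{9}
$$

**Step 2: the cubic term.** For dyadic $R\ge x/2$, and for $|t|<2T$ with $x+1+v|t|\le2R$, let

$$
J=\big(\max\{R,\,x+1+v|t|\},\,4R\big),\qquad\mu_R=\sup_t\|\phi(t)\|_{L^2(J)} .
$$

These intervals cover $\Omega(v,x+1)$ and have length at least $1$. The Gagliardo–Nirenberg inequality $\||\phi|^3\|_{L^2(J)}\lesssim\|\phi\|_{L^2(J)}^2\|\phi\|_{H^1(J)}$ gives, with $B=B(v,x)$,

$$
\nu(v,x)\lesssim B\sum_RR^{1+\varepsilon}\mu_R^2.\tag{10}
$$

We have two bounds on $\mu_R$:

$$
\mu_R^2\lesssim R^{\alpha-2},\qquad\qquad\mu_R^2\lesssim kRB^2+e^{-x^2}\quad\text{if }R\le Z^{1/2}.\tag{11}
$$

The first follows from (7), since $|t|\le R$. For the second, integrate the continuity equation

$$
\partial_t|\phi|^2+\partial_z\operatorname{Im}(\bar\phi\,\partial_z\phi)=0
$$

from time $0$ against $\chi_1(z-x-v|t|)\chi_2(z/R)$. Here $\chi_1$ rises from $0$ to $1$ on $[0,1]$, and $\chi_2$ falls from $1$ to $0$ on $[4,8]$. The derivatives of this cutoff are $O(k)$, and $\theta=1$ on its support.

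Let $\beta$ satisfy $\max\{B,e^{-x^2/2},\tau\}\le\beta\lesssim1$. Since $\alpha-1+\varepsilon\le-0.4$ and $x\ge\sqrt k$, the first bound in (11) makes the sum in (10) $O(k^{-0.2})$. Alternatively, use the second bound for $R\le\beta^{-1/2}$ and the first for larger $R$. This is allowed because $\beta\ge1/Z$, and it makes the sum $O(k\beta^{0.2})$. Taking the geometric mean with weights $0.9$ and $0.1$,

$$
\nu(v,x)\lesssim k^{-0.08}\beta^{0.02}B.\tag{12}
$$

**Step 3: iteration.** Fix $x\in[\sqrt k,k/2]$ and put

$$
E=k^4\big(e^{-x^2/2}+\tau\big),\qquad\beta_j=\max\big\{B\big(k+4jd,\,x+j(h+1)\big),\,E\big\}.
$$

For large $k$, (9) and (12) give

$$
\beta_{j+1}\le\max\{k^{-0.07}\beta_j^{1.02},\,E\}.
$$

We have $\beta_0\lesssim1$ and $\log(1/E)\lesssim k\log k$, so $\beta_j=E$ after $O(\log k)$ steps. During these steps the speed increases by $O(k/\log k)$ and the offset by $O(h\log k)$. Hence

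$$
B\big((1+\varepsilon/2)k,\;x+k^{0.45}\big)\le k^4\big(e^{-x^2/2}+\tau\big).\tag{13}
$$

**Step 4: the fast part is cubically small.** Now choose

$$
x^2=(1+9\varepsilon)\ell,\qquad x'=x+k^{0.45},\qquad v=(1+\varepsilon)k,\qquad\Delta=e^{-3x^2/2}+\tau .
$$

We estimate $\nu(v,x')$ in two regions.

For $z\le k^2$, (10), (13) and the second bound in (11) give $O(k^C(e^{-x^2/2}+\tau)^3)$.

For $z>k^2$, points of the cone satisfy $z-(1+\varepsilon/2)k|t|\ge\varepsilon k^2/3$. We may therefore use (12) and (13) with the offset $k^{0.6}$ in place of $x$. The Gaussian term is then negligible, and this region contributes $O(k^4\tau)$.

With (8) and Lemma 3(a), we obtain

$$
\|z^{1/2+\varepsilon}S\|_{L^2(\Omega(v,x'+1))}+\big[F_{v+2d}(i\partial_t)u\big]_{v+4d,\;x'+1+h}\lesssim k^C\Delta.\tag{14}
$$

**Step 5: return to the initial state.** Put

$$
a=(1+2\varepsilon)k,\qquad b=k^{1.05},\qquad A=F_a-F_b,\qquad x_1=x'+1+2h .
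$$

By (4), $A(1-F_{v+2d})$ is negligible in $L^2(\mathbb R)$. So, up to a negligible error, $A(i\partial_t)u$ is the convolution in time of $F_{v+2d}(i\partial_t)u$ with a kernel bounded by $b^2e^{-w^2t^2/4}$.

Evaluate this convolution at $t=0$. The times $|t|>h/(2k)$ give a negligible contribution. For the other times, the interval $(x_1,2x_1)$ lies in the second cone in (14). Thus

$$
\big\|(A(i\partial_t)u)(0)\big\|_{L^2(x_1,2x_1)}\lesssim k^C\Delta.\tag{15}
$$

Next let $u^\pm$ and $S^\pm$ be the restrictions of $u$ and $S$ to $\pm t>0$. They satisfy $(\omega-H)\tilde u^\pm=\pm i\phi_0+\tilde S^\pm$. Moving the two contours to $\operatorname{Im}\omega=\pm\Lambda$ and using Cauchy's formula gives

$$
(A(i\partial_t)u)(0)=A(H)\phi_0+\frac1{2\pi}\sum_\pm\int_{\operatorname{Im}\omega=\pm\Lambda}A(\omega)(\omega-H)^{-1}\tilde S^\pm(\omega)\,d\omega.\tag{16}
$$

By (4) and (14), the part of $S$ inside $\Omega(v,x'+1)$ contributes $O(k^Ce^{k^{0.6}}\Delta)$ to the integrals.

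The part of $S$ outside this cone gives a negligible contribution on $z>x_1$. Indeed, $A$ is negligible and rapidly decreasing for $\operatorname{Re}\omega>b^2$. For $\operatorname{Re}\omega\le b^2$ apply Lemma 2 with speed $\sqrt2\,b$ and $\lambda=\Lambda/(2b)$. Outside the cone $e^{\lambda z-\Lambda|t|}\le e^{\lambda(x'+1)}$, so on $z>x_1$ we gain the factor $e^{-2\lambda h}=e^{-k^{1.05}}$.

Finally, $F_b(H)\phi_0$ is negligible. Cauchy's estimate gives $\|H^j\phi_0\|\le(Cj^2)^j$. Taking $j$ to be a small multiple of $b$ yields $\|1_{H>b^2/4}\,\phi_0\|\le e^{-cb}$, and below $b^2/4$ we use (4).

Equations (15) and (16) now give $\|F_a(H)\phi_0\|_{L^2(x_1,2x_1)}\le e^{o(\ell)}\Delta$. By (3) and the choice of $x$,

$$
\|F_a(H)\phi_0\|_{L^2(x_1,2x_1)}\le\exp\big[-(3/2+13\varepsilon-o(1))\,\ell\big].
$$

On the other hand, $x_1^2=(1+9\varepsilon+o(1))\ell$ and $\ell(a)=(1+2\varepsilon+o(1))\ell$. Lemma 4 applies and gives

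$$
\|F_a(H)\phi_0\|_{L^2(x_1,2x_1)}\ge\exp\big[-(3/2+11.5\,\varepsilon+10\varepsilon^2+o(1))\,\ell\big].
$$

Since $10\varepsilon^2<\varepsilon$, the two bounds are incompatible for large $k$. Hence (7) is false, and the theorem is proved. ∎

## 6. Conclusion

A Gaussian condensate in a bichromatic lattice has unbounded rms size for every value of the interaction, in both the 1D GPE and the NPSE. Along a sequence of times this size exceeds $t^{\mu}$ for any $\mu<1/4$. The result covers commensurate and incommensurate lattices and any finite number of colors. In particular, a law $\langle z^2\rangle_t\sim t^{1/3}$, as found in discrete models, cannot hold asymptotically for these continuum equations and data.

The theorem concerns the second moment on the whole line, and the proof relies on a very small fast component. It does not show that a macroscopic fraction of the atoms escapes, and it is compatible with a localized core. The change observed near $g=5$ in Ref. [3] may well describe that core, but it is not a threshold between bounded and unbounded rms size. We do not claim that the exponent $1/2$ is optimal. A lower bound at all large times, and the fate of the core at large $g$, are not settled here.
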